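\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\pyr}{pyr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\gr}{gr}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\F}{\mathcal F_{d-1}(\Gamma)}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\0}{\mathbf 0}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
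\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}

\begin{document}

\title[A short proof of the mixed-volume formula]{A short proof of the mixed-volume formula for the multiplicity sequence of a monomial ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Monta\~no, and Sivakumar expressed the multiplicity sequence of a monomial ideal through mixed volumes attached to the facets of its Newton polyhedron. We give a short elementary proof of their theorem in full generality. A rounding argument from integer programming identifies the leading form of the relevant Hilbert polynomial with the volume of one explicit region.
\end{abstract}

\maketitle

\section{Introduction}

Achilles and Manaresi \cite{AM97} used the Hilbert function of $\gr_\fm(\gr_I(R))$ to attach integers $c_0(I),\ldots,c_d(I)$ to any proper ideal $I$ of a $d$-dimensional Noetherian local ring $(R,\fm)$. These integers form the \emph{multiplicity sequence} of $I$. They take the place of the Hilbert--Samuel multiplicity when $I$ is not $\fm$-primary, most notably in numerical criteria for integral dependence \cite{Ciu,GG,PTUV}.

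Multiplicities of monomial ideals can often be read from the Newton polyhedron. This was shown by Teissier for the Hilbert--Samuel multiplicity \cite{Tei}, by Jeffries and Monta\~no for the $j$-multiplicity $c_0(I)$ \cite{JM}, and by Aluffi for Segre classes \cite{Alu}. Das, Monta\~no, and Sivakumar recently determined every $c_i(I)$ as a sum of differences of mixed volumes \cite[Theorem~4.11]{DMS}. The purpose of this note is to give a simpler proof of their formula; see Theorem~\ref{thm:main}.

The proof in \cite{DMS}, the only earlier one we know of, passes to the integral closures of the powers of $I$ and counts lattice points between two consecutive dilates of the Newton polyhedron. That count has order $d-1$, so boundary effects must be estimated with care. The argument relies on additivity of multiplicity sequences of modules, multivariate Ehrhart theory, and Hilbert polynomials of auxiliary monoid algebras, together with separate estimates for smaller faces and coordinate hyperplanes.

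We need none of these tools. We keep the ordinary powers and the cumulative Hilbert function, which has order $d$, so that only volumes matter. The bidegree of a monomial in $\gr_\fm(\gr_I(R))$ is the value of a lexicographic integer program (Lemma~\ref{l:count}). Allowing real solutions changes this value by a bounded amount (Lemma~\ref{l:round}). Over each facet, the sublevel sets of the real value are differences of two Minkowski sums (Proposition~\ref{p:region}). The formula then follows by taking Riemann sums.

Several ideas come from earlier work. The first coordinates of our two optimal values are the invariants that H\`a and Trung use to test membership in $I^k$ and $\overline{I^k}$ \cite[Proposition~1.1]{HT}; they also bound the difference between them. Lemma~\ref{l:round} is the proximity argument of Cook, Gerards, Schrijver, and Tardos \cite[Theorem~1]{CGST}, applied to a lexicographic objective, and we include its proof. Subdividing along cones over faces is already done in \cite{JM,DMS}, and the last step in the proof of Proposition~\ref{p:region} is a variant of \cite[Lemma~3.5]{DMS}. No result of these four papers is assumed below.

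\section{Algebraic preliminaries}\label{s:alg}

Throughout, $\Bbbk$ is an arbitrary field, $d\gs1$, and $R=\Bbbk[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$ has maximal ideal $\fm$. We fix a nonzero proper monomial ideal $I=(\bx^{\bv_1},\ldots,\bx^{\bv_r})$ of $R$. For integers $u,v\gs0$ put
\[
H(u,v)=\sum_{k=0}^{u}\lambda_R\left(\frac{I^k}{\fm^{v+1}I^k+I^{k+1}}\right),
\]
where $\lambda_R$ denotes length. For $u,v\gg0$ this function is a polynomial of degree $d$ \cite{AM97}.

\begin{definition}\label{d:mult}
The \emph{multiplicity sequence} $c_0(I),\ldots,c_d(I)$ consists of the normalized coefficients of degree $d$ of this polynomial. Equivalently, for all positive integers $u,v$,
\begin{equation}\label{eq:def}
\lim_{n\to\infty}\frac{H(nu,nv)}{n^d}=\sum_{i=0}^d\frac{c_i(I)}{(d-i)!\,i!}\,u^{d-i}v^i.
\end{equation}
\end{definition}

We write $|\bp|$ for the sum of the coordinates of a vector $\bp$. We order $\RR^2$ lexicographically, comparing first coordinates first. This total order is invariant under translations and positive dilations.

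\begin{definition}\label{d:dec}
A \emph{decomposition} of $\ba\in\RR^d_{\gs0}$ is a pair $(\bp,\bq)\in\RR^r_{\gs0}\times\RR^d_{\gs0}$ such that
\[
\ba=p_1\bv_1+\cdots+p_r\bv_r+\bq.
\]
Its \emph{weight} is $(|\bp|,|\bq|)\in\RR^2$. Let $\omega(\ba)=(\omega_1(\ba),\omega_2(\ba))$ be the largest weight of a decomposition of $\ba$. If $\ba\in\ZZ^d_{\gs0}$, let $\nu(\ba)=(\nu_1(\ba),\nu_2(\ba))$ be the largest weight of a decomposition of $\ba$ with integer entries.
\end{definition}

Both maxima exist: the $\bv_j$ are nonzero and nonnegative, so the decompositions of $\ba$ form a compact set, and this set contains $(\0,\ba)$. Note that $\omega(t\ba)=t\,\omega(\ba)$ for $t>0$.

\begin{lemma}\label{l:count}
For all integers $u,v\gs0$ we have
\[
H(u,v)=\#\{\ba\in\ZZ^d_{\gs0}\mid \nu_1(\ba)\ls u,\ \nu_2(\ba)\ls v\}.
\]
\end{lemma}

\begin{proof}
The $k$-th summand of $H(u,v)$ counts the monomials of $I^k$ that lie in neither $I^{k+1}$ nor $\fm^{v+1}I^k$. Now $\bx^\ba\in\fm^jI^k$ if and only if $\ba$ has an integer decomposition with $|\bp|=k$ and $|\bq|\gs j$. Hence $\bx^\ba\in I^k\setminus I^{k+1}$ exactly when $k=\nu_1(\ba)$. For this $k$, we have $\bx^\ba\notin\fm^{v+1}I^k$ exactly when $\nu_2(\ba)\ls v$.
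\end{proof}

\section{Convex-geometric preliminaries}\label{s:conv}

We use three textbook facts.

\begin{enumerate}
\item[(F1)] A cone in $\RR^N$ defined by finitely many homogeneous linear inequalities with integer coefficients is the set of nonnegative real combinations of finitely many integer vectors \cite[Corollary~7.1a]{Sch}.

\item[(F2)] If $S\subset\RR^d$ is bounded and its boundary lies in finitely many hyperplanes, then the Riemann sums $n^{-d}\,\#(nS\cap\ZZ^d)$ converge to $\Vol_d(S)$.

\item[(F3)] For polytopes $P,Q\subset\RR^d$ and $u,v>0$, the volume of $uP+vQ$ is a homogeneous polynomial in $u,v$, whose coefficients define the \emph{mixed volumes} \cite[Theorem~IV.3.2]{Ewa}:
\[
\Vol_d(uP+vQ)=\sum_{i=0}^d\binom di\MV_d\bigl(P[d-i],Q[i]\bigr)\,u^{d-i}v^i.
\]
\end{enumerate}
As in \cite{DMS}, we allow $Q=\emptyset$ in (F3). Then $uP+vQ=\emptyset$, and all the mixed volumes are zero, including the one with $i=0$.

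The next lemma will let us replace $\nu$ by $\omega$. Its proof follows \cite{CGST}. We write $\|\cdot\|$ for the maximum norm on $\RR^2$.

\begin{lemma}\label{l:round}
There is a positive integer $\kappa$ such that $\|\omega(\ba)-\nu(\ba)\|<\kappa$ for all $\ba\in\ZZ^d_{\gs0}$.
\end{lemma}

\begin{proof}
Consider the linear maps $A(\bp,\bq)=\sum_jp_j\bv_j+\bq$ and $w(\bp,\bq)=(|\bp|,|\bq|)$ on $\RR^{r+d}$. For each closed orthant $O$ of $\RR^{r+d}$, use (F1) to fix a finite set of integer generators of the cone $O\cap\ker A$. Let $\kappa$ be an integer larger than the sum of $\|w(\bh)\|$ over all these generators $\bh$, for all orthants.

Let $\by$ be a decomposition of $\ba$ of weight $\omega(\ba)$, and let $\bz$ be an integer one of weight $\nu(\ba)$. Choose an orthant $O$ containing $\by-\bz$. In terms of the fixed generators $\bh_j$ of $O\cap\ker A$, write
\[
\by-\bz=\sum_jt_j\bh_j\quad\text{with }t_j\gs0,
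\qquad\text{and set}\qquad
\bh=\sum_j\lfloor t_j\rfloor\bh_j.
\]
Both $\bh$ and $\by-\bz-\bh$ lie in $O$. So each coordinate of $\bz+\bh$ and of $\by-\bh$ lies between the corresponding coordinates of $\bz$ and $\by$, and is therefore nonnegative. Since $A\bh=\0$, both vectors are decompositions of $\ba$, and $\bz+\bh$ has integer entries. The maximality of $w(\bz)$ gives $w(\bh)\ls\0$, and that of $w(\by)$ gives $w(\bh)\gs\0$. Thus $w(\bh)=\0$, and
\[
\omega(\ba)-\nu(\ba)=w(\by-\bz-\bh)=\sum_j\bigl(t_j-\lfloor t_j\rfloor\bigr)\,w(\bh_j)
\]
has norm less than $\kappa$.
\end{proof}

\section{Formula for the multiplicity sequence}\label{s:formula}

The \emph{Newton polyhedron} of $I$ is $\Gamma=\conv(\bv_1,\ldots,\bv_r)+\RR^d_{\gs0}$. Its vertices are among the $\bv_j$. Let $\F$ be the set of facets of $\Gamma$ that lie in no coordinate hyperplane.

Every facet inequality of $\Gamma$ has the form $\ell\gs b$, where $b$ and the coefficients of the linear form $\ell$ are nonnegative. If $b=0$, the facet lies in a coordinate hyperplane. Hence each $F\in\F$ equals $\Gamma\cap\{\ell_F=1\}$ for a linear form $\ell_F$ with nonnegative coefficients, and
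\begin{equation}\label{eq:Gamma}
\Gamma=\{\ba\in\RR^d_{\gs0}\mid \ell_F(\ba)\gs1\text{ for all }F\in\F\}.
\end{equation}
As $\0\notin\Gamma$, the set $\F$ is nonempty. Therefore the convex cones
\[
K_F=\{\ba\in\RR^d_{\gs0}\mid \ell_F(\ba)\ls\ell_G(\ba)\text{ for all }G\in\F\},\qquad F\in\F,
\]
cover $\RR^d_{\gs0}$. For $F\neq G$, the intersection $K_F\cap K_G$ lies in the hyperplane $\{\ell_F=\ell_G\}$.

For $F\in\F$, let $\pol(F)$ be the convex hull of the vertices of $F$, and let $\pyr(F)=\conv(\0,\pol(F))$. The recession cone of $F$ is $C_F=\{\bq\in\RR^d_{\gs0}\mid\ell_F(\bq)=0\}$, so
\begin{equation}\label{eq:F}
F=\pol(F)+C_F.
\end{equation}
Put
\[
\Delta_F=\{\bq\in C_F\mid |\bq|=1\}
\qquad\text{and}\qquad
\Delta_F^{\ls}=\{\bq\in C_F\mid |\bq|\ls1\}.
\]
These are the simplices of \cite{DMS}: $\Delta_F$ is the convex hull of the standard basis vectors $\be_j$ along which $F$ is unbounded, and $\Delta_F^{\ls}=\conv(\0,\Delta_F)$. For bounded $F$ they are $\emptyset$ and $\{\0\}$, and this case needs no separate treatment below.

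The continuous counterpart of the set counted in Lemma~\ref{l:count} is
\[
\Omega(u,v)=\{\ba\in\RR^d_{\gs0}\mid \omega_1(\ba)\ls u,\ \omega_2(\ba)<v\}.
\]
We can describe it exactly in each cone $K_F$.

\begin{proposition}\label{p:region}
For all $F\in\F$ and all real $u,v>0$ we have
\[
\Omega(u,v)\cap K_F=\bigl(u\pyr(F)+v\Delta_F^{\ls}\bigr)\setminus\bigl(u\pyr(F)+v\Delta_F\bigr).
\]
\end{proposition}

\begin{proof}
The convex cone $K_F$ contains $\pol(F)$ and $C_F$, so it contains both sides. Fix $\ba\in K_F$, and set
\[
s=\ell_F(\ba),\qquad Q=\{\bq\in C_F\mid \ba-\bq\in s\pol(F)\}.
\]
The set $Q$ is compact and convex. It is also nonempty: if $s=0$ then $\ba\in Q$, and if $s>0$ then $\ba/s\in F$ by \eqref{eq:Gamma}, so \eqref{eq:F} applies. Hence $\{|\bq|\mid\bq\in Q\}$ is an interval $[\alpha,\beta]$.

We claim that $\omega(\ba)=(s,\beta)$. The vertices of $F$ are among the $\bv_j$, so each $\bq\in Q$ extends to a decomposition $(\bp,\bq)$ of $\ba$ with $|\bp|=s$. Thus the weight $(s,\beta)$ is attained. Conversely, any decomposition $(\bp,\bq)$ of $\ba$ satisfies
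\[
s=\sum_jp_j\ell_F(\bv_j)+\ell_F(\bq)\gs|\bp|.
\]
If equality holds, then $\bq\in C_F$, and $\bv_j\in F$ whenever $p_j>0$. By \eqref{eq:F} we then have $\sum_jp_j\bv_j\in s\pol(F)+\bq'$ for some $\bq'\in C_F$. So $\bq+\bq'\in Q$ and $|\bq|\ls|\bq+\bq'|\ls\beta$. This proves the claim.

Finally, $u\pyr(F)$ is the union of the sets $t\pol(F)$ for $0\ls t\ls u$, and $\ell_F$ takes the value $t$ on $t\pol(F)+C_F$. So for $\bq\in C_F$, we have $\ba-\bq\in u\pyr(F)$ if and only if $s\ls u$ and $\bq\in Q$. Therefore
\begin{align*}
\ba\in u\pyr(F)+v\Delta_F^{\ls}&\iff s\ls u\ \text{ and }\ \alpha\ls v,\\
\ba\in u\pyr(F)+v\Delta_F&\iff s\ls u\ \text{ and }\ \alpha\ls v\ls\beta.
\end{align*}
The first condition holds and the second fails exactly when $s\ls u$ and $\beta<v$. By the claim, this says that $\ba\in\Omega(u,v)$.
\end{proof}

We can now deduce the formula of Das, Monta\~no, and Sivakumar.

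\begin{theorem}[{\cite[Theorem~4.11]{DMS}}]\label{thm:main}
The multiplicity sequence of any nonzero proper monomial ideal $I\subset R$ with Newton polyhedron $\Gamma$ is given, for $0\ls i\ls d$, by
\[
c_i(I)=\sum_{F\in\F}d!\,\Bigl(\MV_d\bigl(\pyr(F)[d-i],\Delta_F^{\ls}[i]\bigr)-\MV_d\bigl(\pyr(F)[d-i],\Delta_F[i]\bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
Fix positive integers $u,v$ and write $\Omega=\Omega(u,v)$. Since $\omega$ is homogeneous, $t\,\Omega=\Omega(tu,tv)$ for $t>0$. Since $u,v\gs1$, Lemmas~\ref{l:count} and~\ref{l:round} give
\[
\#\bigl((n-\kappa)\Omega\cap\ZZ^d\bigr)\ \ls\ H(nu,nv)\ \ls\ \#\bigl((n+\kappa)\Omega\cap\ZZ^d\bigr)
\]
for every integer $n>\kappa$. By Proposition~\ref{p:region}, $\Omega$ is a finite union of set differences of polytopes, so (F2) applies to it. Dividing by $n^d$ and letting $n\to\infty$, we obtain from \eqref{eq:def} that
\begin{equation}\label{eq:vol}
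\sum_{i=0}^d\frac{c_i(I)}{(d-i)!\,i!}\,u^{d-i}v^i=\Vol_d(\Omega).
\end{equation}
The cones $K_F$ cover $\RR^d_{\gs0}$ and overlap in sets of volume zero. As $\Delta_F\subseteq\Delta_F^{\ls}$, Proposition~\ref{p:region} also gives
\[
\Vol_d(\Omega)=\sum_{F\in\F}\Bigl(\Vol_d\bigl(u\pyr(F)+v\Delta_F^{\ls}\bigr)-\Vol_d\bigl(u\pyr(F)+v\Delta_F\bigr)\Bigr).
\]
These two identities hold for all positive integers $u,v$. Expanding the last sum by (F3) and comparing the coefficients of $u^{d-i}v^i$ proves the theorem.
\end{proof}

Equation~\eqref{eq:vol} can also be used directly. We illustrate this with the ideal of \cite[Example~4.13]{DMS}.

\begin{example}
Let $I=(x_1^2x_3,\,x_2^2x_3,\,x_1x_2)$. The forms $\ell_F$ are $a_2+a_3$, $a_1+a_3$, and $(a_1+a_2)/2$. By symmetry it is enough to consider the half $a_1\gs a_2$ of $\RR^3_{\gs0}$, where
\[
\omega(\ba)=
\begin{cases}
\bigl(a_2+a_3,\ a_1-a_2-2a_3\bigr)&\text{if }a_1-a_2\gs2a_3,\\[3pt]
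\bigl(\tfrac12(a_1+a_2),\ a_3-\tfrac12(a_1-a_2)\bigr)&\text{if }a_1-a_2\ls2a_3.
\end{cases}
\]
The two corresponding parts of $\Omega(u,v)$ project onto triangles of areas $u^2/2$ and $u^2$, with fibers of length $v$. Hence $\Vol_3(\Omega(u,v))=3u^2v$, and the multiplicity sequence is $(0,6,0,0)$, in agreement with \cite{DMS}.
\end{example}

\end{document}
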